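\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Solvable Pell equations in a family of trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

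\begin{abstract}
Let $n\ge 3$ and consider the polynomials $D_t=x^{2n}+x+t$ with $t\in\bC$. We find all $t$ for which $A^2-D_tB^2=1$ has a solution in $\bC[x]$ with $B\neq0$. For $n=3$, Masser and Zannier proved that there are finitely many such $t$. We show that there are exactly eleven, namely $0$ and the roots of $16t^{10}-16t^5+1$. For every $n\ge4$ we show that $t=0$ is the only one. This determines, in each genus $g\geq 2$, all torsion specializations of the class $\infty_+-\infty_-$ on the Jacobian of $y^2=x^{2g+2}+x+t$. The proof is $p$-adic and needs no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\in\bC[x]$ have even degree. One calls $D$ \emph{Pellian} if $A^2-DB^2=1$ for some $A,B\in\bC[x]$ with $B\ne0$. By work going back to Abel \cite{Abel}, a squarefree $D$ is Pellian exactly when the continued fraction of $\sqrt D$ is periodic, and exactly when the difference $\infty_+-\infty_-$ of the points at infinity of $y^2=D(x)$ is torsion in the Jacobian. In genus at least $2$, this is an unlikely intersection for a family with one parameter. Masser and Zannier \cite{MZ15} proved the relative Manin--Mumford conjecture for curves in simple abelian surface schemes over $\overline{\mathbb Q}$. As their leading application, they deduced that $x^6+x+t$ is Pellian for only finitely many $t\in\bC$. One such value is $t=0$. For $x^4+x+t$, in contrast, there are infinitely many.

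The finiteness theorem has since been extended to higher genus \cite{MZ20}, to equations $A^2-DB^2=F$ \cite{BC}, and to bases of any dimension \cite{GH}. These results do not identify the finite set. To our knowledge it has remained unknown even for $x^6+x+t$, and we have found no nonzero element of it in the literature. Here we determine this set, together with its analogue in every higher genus.

\begin{theorem}\label{main}
Let $n\ge3$ and $t\in\bC$. The polynomial $x^{2n}+x+t$ is Pellian if and only if either $t=0$, or
\[
n=3\quad\text{and}\quad 16t^{10}-16t^5+1=0 .
\]
The least degree of $A$ in a solution with $B\neq 0$ is $2n-1$ in the first case and $13$ in the second.
\end{theorem}

Complete lists of this kind are known for pairs of points on certain families of elliptic curves. Stoll \cite{Stoll} obtained them for the Legendre family by studying division polynomials $2$-adically. Mavraki \cite{Mav} treated $y^2=x^3+\lambda$, reading off the absolute values of torsion parameters from the behaviour of duplication near its attracting fixed points. Our Lemma \ref{valuation} uses that technique with multiplication by an odd prime $p$.

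For our family, absolute values alone leave infinitely many residue discs, because every point of a Jacobian over $\overline{\bF}_p$ is torsion. We handle these discs in two steps, which have well-known counterparts for torsion points on a fixed curve. One is the control of ramification by Newton polygons, as in Coleman \cite{Col}. The other is an obstruction modulo $p^2$, as in Raynaud \cite{Ray} and Buium \cite{Bui}. What makes both steps work here is a differential identity for trinomials. It shows that, of the $n-1$ equations defining a Pellian parameter, $n-2$ can be chosen to vanish there to order at least two.

In Section \ref{units} we construct these equations from Pad\'e approximants to $\sqrt D$ and prove the identity. In Section \ref{reduction} we fix a prime $p\mid 2n-1$ and show that the least degree of a solution does not drop on reduction. In Section \ref{obstruction} we use a lift of Frobenius to exclude all residue discs, apart from three when $n=3$. Section \ref{sextic} shows that two of the three contain solutions and the last does not.

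\section{The trinomial family: units and their deformations}\label{units}

Throughout, $n\ge3$ and
\[
g=n-1,\qquad M=2n-1,\qquad N=2n,\qquad D=x^N+bx+c .
\]
Here $b,c$ lie in a ring $\Lambda$ in which $2$ is invertible. We put $\Lambda[x,y]=\Lambda[x]\oplus\Lambda[x]y$ with $y^2=D$, and $(A+By)^*=A-By$. We map this ring to $\Lambda((x^{-1}))$ by
\begin{equation}\label{sqrt}
y=x^n+\tfrac12(bx+c)x^{-n}+O(x^{2-3n}).
\end{equation}
The symbols $\deg$ and $O(\cdot)$ refer to this expansion, $[\,\cdot\,]$ is its polynomial part, and a prime denotes $d/dx$. Since $\varphi-\varphi^*=2By$ for $\varphi=A+By$, we have
\begin{equation}\label{gap}
\deg\varphi<n\ \text{ and }\ \deg\varphi^*<n\quad\Longrightarrow\quad \varphi\in\Lambda[x].
\end{equation}

Suppose that $\Lambda=F$ is a field and $(b,c)\ne(0,0)$. By \eqref{sqrt}, $D$ is not a square, so $F[x,y]$ embeds in $F((x^{-1}))$. Its units are the $\varphi$ whose norm $\varphi\varphi^*$ lies in $F^\times$. By \eqref{gap}, the units of degree $0$ are constant.

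\begin{definition}
We call $D$ \emph{Pellian} if $F[x,y]$ has a nonconstant unit. The degrees of units then form a nonzero subgroup of $\bZ$, whose positive generator is the \emph{regulator} $\reg(D)\ge n$.
\end{definition}

Over $\bC$ this agrees with the introduction, and $\reg(D)$ is the least degree of $A$. For squarefree $D$ it is the order of $\infty_+-\infty_-$. A unit of degree $m>0$ exists if and only if $By-[By]=O(x^{-m})$ for some monic $B$ of degree $m-n$. These conditions are linear, so they are insensitive to extension of $F$. They are also unaffected by the \emph{rescaling} $(b,c)\mapsto(\lambda^Mb,\lambda^Nc)$ with $\lambda\in F^\times$.

\begin{example}\label{binomials}
The unit $x^n+y$ shows that $\reg(x^N+1)=n$. The unit $2x^M+1+2x^gy$ shows that $\reg(x^N+x)=M$, as $n>M/2$. If $bc\ne0$, there is no unit of degree $n$ or $M$. Indeed, by \eqref{sqrt}, degree $n$ would force $b=0$, and degree $M$ would force $x^n\mid(bx+c)B$ with $\deg B=n-1$.
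\end{example}

The next lemma is standard; see \cite{Mer} for a general study of such reductions.

\begin{lemma}\label{divides}
Let $\ell$ be an odd prime, and let $b,c\in\bC_\ell$ satisfy $\max\{|b|,|c|\}=1$. If $D$ is Pellian, then so is its reduction $\overline D$, and $\reg(\overline D)\mid\reg(D)$.
\end{lemma}

\begin{proof}
Scale a unit $\varphi=A+By$ of degree $m=\reg(D)$ so that $A,B$ are integral and $\overline\varphi\neq0$. The norm of $\overline\varphi$ is constant, and it is nonzero because $\overline D$ is not a square. We have $\deg\overline\varphi\le m$ and $\deg\overline\varphi^{\,*}\le-m$. The two degrees add up to $0$, so $\deg\overline\varphi=m$.
\end{proof}

For the rest of the section, $\Lambda$ is a local ring with maximal ideal $\fm$ and residue field $k$, and $b$ or $c$ is a unit. We assume that the reduction $\overline D\in k[x]$ is Pellian, and $m$ denotes a positive multiple of $\reg(\overline D)$.

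\begin{lemma}\label{pade}
There is a unique $\varphi_m=A+By\in\Lambda[x,y]$ with $\deg B<m$ and $\varphi_m^*=x^{-m}+O(x^{-m-1})$. Its formation commutes with ring homomorphisms, and
\[
\varphi_m\varphi_m^*=\kappa_m(1+\zeta_m),\qquad \zeta_m=\sum_{i=1}^g z_{m,i}x^i,
\]
with $\kappa_m\in\Lambda^\times$ and $z_{m,i}\in\fm$. Given a homomorphism from $\Lambda$ to a field $F$, the ring $F[x,y]$ has a unit of degree $m$ if and only if the ideal $\fa_m=(z_{m,1},\dots,z_{m,g})$ maps to zero.
\end{lemma}

\begin{proof}
We must take $A=[By]$, which leaves $m$ linear equations in the $m$ coefficients of $B$. Let $\varepsilon\in k[x,y]$ be a unit of degree $m$, and let $\psi\in k[x,y]$ come from a solution of the homogeneous system. Then $\deg\psi^*<-m$ and $\deg\psi\le m+g$. Hence $\deg(\psi/\varepsilon)\le g$ and $\deg(\psi/\varepsilon)^*<0$, and \eqref{gap} gives $\psi=0$. The determinant of the system is therefore a unit of $\Lambda$. This gives existence and uniqueness over every $\Lambda$-algebra.

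The norm has degree at most $g$ because $\deg\varphi_m\le m+g$. Over a field, any unit of degree $m$ is a constant multiple of $\varphi_m$, by uniqueness. Over $k$ this shows that $\kappa_m\in\Lambda^\times$ and $z_{m,i}\in\fm$. Over $F$ it gives one direction of the last assertion, and the other is clear.
\end{proof}

We omit the index $m$ when no confusion can arise. The following lemma takes the place of the formal group law of the Jacobian, and it allows $\overline D$ to have repeated roots.

\begin{lemma}\label{multiples}
Let $r\ge1$, and let $\fc\subset\fm$ be an ideal containing the coefficients of $\theta=(1+\zeta_m)^r-1$. Then $z_{rm,i}$ is congruent modulo $\fc^2$ to the coefficient of $x^{i-n}$ in $\theta/y$. In particular:
\begin{enumerate}
\item if $r\in\Lambda^\times$, then $\fa_{rm}=\fa_m$;
\item if $p$ is a prime, then $z_{pm,i}\equiv pz_{m,i}\pmod{p\fa_m^2+\fa_m^p}$.
\end{enumerate}
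\end{lemma}

\begin{proof}
We may assume $\fc^2=0$. Put $B_1=-\frac12[\theta/y]$ and $\chi=\varphi_m^r\,(1+[B_1y]+B_1y)$. Then $\chi^*=x^{-rm}+O(x^{-rm-1})$ and
\[
\kappa_m^{-r}\chi\chi^*=1+\theta+2[B_1y]=1+\bigl[x^n(\theta/y-[\theta/y])\bigr].
\]
This has degree at most $g$, so $\deg\chi\le rm+g$, and therefore $\chi=\varphi_{rm}$. Dividing by the constant term, which lies in $1+\fc$, does not change the other coefficients. This proves the first assertion.

The coefficient of $x^{i-n}$ in $\zeta_m/y$ is $z_{m,i}$. Taking $\fc=\fa_m$ gives $z_{rm,i}\equiv rz_{m,i}\pmod{\fa_m^2}$, and (1) follows from Nakayama's lemma. For (2), take $\fc=p\fa_m+\fa_m^p$.
\end{proof}

We come to the differential identity mentioned in the introduction.

\begin{lemma}\label{identity}
Let $\partial$ be a derivation of $\Lambda$ with $\partial b=1$ and $\partial c=0$. Modulo the ideal $\fb=\fa^2+\fa\cdot(\partial z_1,\dots,\partial z_g)$ we have
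\begin{align}
Nc\,\partial z_1+Mb\,\partial\kappa/\kappa+2m&\equiv0,\label{first}\\
Nc\,\partial z_i+Mb\,\partial z_{i-1}+(i-1)z_{i-1}&\equiv0\qquad(2\le i\le g).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial$ act on coefficients. Put $L=Mbx+Nc=ND-xD'$ and $\delta=L\partial+x^2\,d/dx$. Then $\delta D=NxD$, so $\delta y=nxy$. Thus $\delta$ is a derivation of $\Lambda[x,y]$ commuting with $*$. Writing $Q=\varphi\varphi^*$, we obtain
\[
\delta Q-2Q\,\delta\varphi^*/\varphi^*=\varphi^*\delta\varphi-\varphi\,\delta\varphi^*\in y\Lambda[x].
\]
The expansion of $\varphi^*$ gives $\delta\varphi^*/\varphi^*=-mx+O(1)$.

Now work modulo $\fb$, where $\zeta^2=\zeta\,\delta\zeta=0$. Multiplying by the polynomial $Q^{-1}=\kappa^{-1}(1-\zeta)$, we find that
\[
L\,\partial\kappa/\kappa+\delta\zeta+2mx+O(1)
\]
is $y$ times a polynomial. Its degree is at most $n$, so it is a constant multiple of $y$. By \eqref{sqrt}, its coefficients of $x,\dots,x^g$ vanish. These are the stated congruences.
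\end{proof}

\section{The trinomial family: reduction at a prime dividing $2n-1$}\label{reduction}

Fix a prime $p\mid M$, and let $v$ be the valuation of $\bC_p$ with $v(p)=1$. Let $k=\overline{\bF}_p$, let $W=W(k)\subset\bC_p$ be its ring of Witt vectors, and put $K=W[1/p]$. Note that $p$ is odd and $N\equiv1\pmod p$.

\begin{theorem}\label{unit}
If $t\in\bC_p^\times$ and $x^N+x+t$ is Pellian, then $|t|=1$.
\end{theorem}

We use two kinds of trinomials over $\Lambda=W[[s]]$:
\begin{itemize}
\item[(I)] $(b,c)=(b_0+s,\tau)$, where $b_0\in\{0,1\}$ and $\tau\in W$ is a root of unity of order prime to $p$;
\item[(II)] $(b,c)=(1,s)$.
\end{itemize}
Up to rescaling, $x^N+x+t$ is the specialization $D_1$ of one of these at a point $s_1$ with $|s_1|<1$. For $|t|>1$ we use (I) with $b_0=0$ and $\tau=1$. For $|t|=1$ we use (I) with $b_0=1$ and $\tau\equiv t$, rescaling by an $N$-th root of $\tau/t$ that reduces to $1$. For $|t|<1$ we use (II) with $s_1=t\ne0$. We assume from now on that $D_1$ is Pellian. Then so is $\overline D$, by Lemma \ref{divides}, and the results of Section \ref{units} apply.

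\begin{proposition}\label{preserved}
We have $\reg(D_1)=\reg(\overline D)$.
\end{proposition}

Let us first see how this gives the theorem.

\begin{proof}[Proof of Theorem \ref{unit}]
If $|t|\ne1$, then $\overline D$ is $x^N+1$ or $x^N+x$. So $\reg(D_1)\in\{n,M\}$, which Example \ref{binomials} excludes.
\end{proof}

The proposition requires some notation and three lemmas. For $Z\in W[[s]]$, let $\ord Z$ be the order of vanishing of $Z\bmod p$ in $k[[s]]$. Put $d_m=\min_i\ord z_{m,i}\geq1$.

In case (I) we take $\partial=d/ds$. In case (II) we form $z_i$ over the two-variable ring $W[[b-1,c]]$, apply $\partial=\partial/\partial b$ there, and then set $(b,c)=(1,s)$. Thus \eqref{second} holds in $W[[s]]$ in both cases. In case (II) we also use homogeneity. Give $x,b,c$ the weights $1,M,N$. By Cramer's rule, $z_i$ is a quotient of weighted homogeneous polynomials in $b,c$. It has weight $-i$, and its denominator is a $p$-adic unit at $(1,0)$. Hence
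\[
z_i=\sum_{j\ge0,\ M\mid i+j}a_{ij}\,b^{-(i+Nj)/M}c^j,\qquad a_{ij}\in W .
\]
Only $j\ge M-g=n$ occurs, and the exponents of $b$ are integers. Therefore
\begin{equation}\label{homog}
d_m\ge n\quad\text{and}\quad\ord\partial z_i\ge\ord z_i\qquad\text{in case (II)}.
\end{equation}

\begin{lemma}\label{finite}
Each $d_m$ is finite.
\end{lemma}

\begin{proof}
We use a familiar parity argument; compare \cite[Section 10]{BC}. If $d_m=\infty$, then $D\bmod p$ is Pellian over $k((s))$, hence over $k(s)$. So $A^2-DB^2=\gamma\in k[s]$, where $A,B\in k[s,x]$ have no common factor in $k[s]$ and $B\ne0$. No specialization of $D$ at an element of $k$ is a square. Thus $\gamma$ has no root and is constant. But $DB^2$ has odd degree in $s$, and $A^2-\gamma$ does not.
\end{proof}

\begin{lemma}\label{double}
Suppose that $\fa_m$ vanishes at $s_1$. Then $s_1$ is algebraic over $K$, its minimal polynomial $f$ lies in $W[s]$ and reduces to a power of $s$, and $f^2$ divides
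\[
Y_i=Ncz_i+Mbz_{i-1}\qquad(2\le i\le g)
\]
in $W[[s]]$.
\end{lemma}

\begin{proof}
The first two assertions follow from Lemma \ref{finite} and Weierstrass preparation. By \eqref{second}, both $Y_i$ and $\partial Y_i$ lie in $\fa_m$, so both vanish at $s_1$. In case (I) this says that $s_1$ is a multiple zero of $Y_i$. In case (II) the same follows from $s_1\ne0$ and Euler's identity
\[
Mb\,\partial Y_i/\partial b+Nc\,\partial Y_i/\partial c=(N-i)Y_i .
\]
Weierstrass division now gives $f^2\mid Y_i$.
\end{proof}

\begin{lemma}\label{valuation}
Let $h$ be a positive multiple of $\reg(\overline D)$. Then $d_{ph}\ge pd_h$. If $\fa_{ph}$ vanishes at $s_1$ and $\fa_h$ does not, then $v(s_1)=1/(d_{ph}-d_h)$.
\end{lemma}

\begin{proof}
Write $d=d_{ph}$ and $e=d_h$. The inequality $d\ge pe$ follows from Lemma \ref{multiples}(2). Let $\mu=\min_iv(z_{h,i}(s_1))$, so $0<\mu<\infty$. The same lemma gives $1+\mu\ge\min\{1+2\mu,p\mu\}$, whence $\mu\le1/(p-1)<1$. As $\fa_h\subset(p,s^e)$, we get $e\,v(s_1)<1$.

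Since $k$ is infinite, we can choose $\lambda_i\in W$ so that $Z=\sum\lambda_iz_{ph,i}$ and $\widetilde Z=\sum\lambda_iz_{h,i}$ satisfy $\ord Z=d$ and $\ord\widetilde Z=e$. We have
\[
Z-p\widetilde Z\in(p,s^e)^3\subset(p^2,s^{2e}).
\]
Write $Z=\sum a_js^j$. Then $v(a_j)\ge2$ for $j<e$, $v(a_e)=1$, $v(a_j)\ge1$ for $e<j<d$, and $v(a_d)=0$. So every term of $Z(s_1)$ other than $a_es_1^e$ and $a_ds_1^d$ has strictly larger valuation than one of these two. Since $Z(s_1)=0$, we must have $1+e\,v(s_1)=d\,v(s_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{preserved}]
Let $m=\reg(D_1)$. It is the least positive multiple of $\reg(\overline D)$ for which $\fa_m$ vanishes at $s_1$. By Lemma \ref{multiples}(1), $m/\reg(\overline D)$ is a power of $p$. Suppose that it is not $1$, and write $m=ph$, $d=d_m$, $e=d_h$ and $z_i=z_{m,i}$. Lemma \ref{valuation} gives $d\ge3e$ and $\deg f\ge d-e$. As $Y_i\equiv cz_i\pmod p$, Lemma \ref{double} gives
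\begin{equation}\label{large}
\ord(cz_i)\ge2(d-e)\ge d+e\qquad(2\le i\le g).
\end{equation}
It follows, using \eqref{homog} in case (II), that $\ord z_i>d$ for $i\ge2$. Hence $\ord z_1=d$. Modulo $p$, the ideal $\fb$ lies in $(s^{2d-1})$, and $2d-1>d$. So \eqref{second} with $i=2$ yields
\begin{equation}\label{exact}
\ord(c\,\partial z_2)=d .
\end{equation}
In case (II) this contradicts \eqref{homog}.

In case (I), \eqref{large} and \eqref{exact} give $2(d-e)-1\le d$, that is, $d\le2e+1$. Since $d\ge pe$, we must have $p=3$, $e=1$ and $d=3$. As $3\mid M$, we have $g\ge4$. Apply \eqref{second} to the $z_{h,i}$ and reduce modulo $\fm$. This shows that $\ord z_{h,i}\ge2$ for $i\ge2$. So over $k[[s]]$ we have $\zeta_h\equiv\gamma sx\pmod{s^2}$ with $\gamma\ne0$. Lemma \ref{multiples}, applied over $k[[s]]$ with $\theta=\zeta_h^3$ and $\fc=(s^3)$, gives $z_3\equiv\gamma^3s^3\pmod{s^6}$. This contradicts $\ord z_3>d$.
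\end{proof}

\section{The trinomial family: an obstruction modulo $p^2$}\label{obstruction}

The prime $p\mid M$ remains fixed. Our goal is to exclude almost all the residue discs that Theorem \ref{unit} allows.

\begin{theorem}\label{discs}
Suppose that $t\in\bC_p^\times$ and $x^N+x+t$ is Pellian. Then $n=3$ and $p=5$, the reduction of $t$ satisfies $\overline t^{\,3}=-1$, and the regulator is prime to $5$.
\end{theorem}

By Theorem \ref{unit} we are in case (I) with $b_0=1$. Let $m=\reg(D_1)=\reg(\overline D)$. We now specialize at $s=0$ rather than at $s_1$, so that in this section
\[
D=x^N+x+\tau,\qquad\varphi=\varphi_m=A+By\in W[x,y].
\]
We have $z_i(0)\in pW$ for all $i$. Lemma \ref{double} gives $Y_i(0)\in p^2W$, and since $p\mid M$ it follows that $z_i(0)\in p^2W$ for $i\ge2$. Thus for some $\gamma\in W$,
\begin{equation}\label{norm}
\varphi\varphi^*\equiv\kappa(1+p\gamma x)\pmod{p^2}.
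\end{equation}
We use the same letters for reductions modulo $p$, and we set
\[
l=\frac{p-1}2,\qquad\cL(X)=\sum_{j=1}^{p-1}\frac{X^j}j\in\bF_p[X].
\]

\begin{lemma}\label{frobenius}
There are $R=\sum_{j=0}^gr_jx^j\ne0$ and $T$ in $k[x]$ such that $r_g=2m$, $\deg T\le p(n+1)$, and
\begin{align}
T'&=x^{p-1}R^p-RD^l,\label{Tder}\\
T&\equiv-x^pR^p\,\cL(-x/\tau)\pmod D.\label{Tmod}
\end{align}
\end{lemma}

\begin{proof}
Let $\cR=(W/p^2)[x,y,1/D]$, which is flat over $W/p^2$. By \eqref{norm}, $\varphi$ is a unit of $\cR$. Put $\psi=\varphi/\varphi^*$. Its expansion has the form
\begin{equation}\label{psi}
\psi=(1+p\gamma x)\,x^{2m}u,\qquad u\in(W/p^2)[[x^{-1}]]^\times .
\end{equation}
Modulo $p$ we have $\psi'/\psi=R/y$, where
\[
R=\kappa^{-1}\bigl(2D(AB'-A'B)+ABD'\bigr)\in k[x].
\]
By \eqref{psi}, $\deg R\le g$ and $r_g=2m$. In $k[x]$ we have $xD'=D-\tau$, so $D$ is squarefree and $k[x,y]$ is integrally closed. If $R=0$, then $\varphi'=0$ over $k$, so $\varphi$ is the $p$-th power of a unit of $k[x,y]$. This contradicts $m=\reg(\overline D)$. Hence $R\neq0$.

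Let $\sigma$ be the Frobenius automorphism of $W$, and define $E\in W[x]$ by $D^\sigma(x^p)=D^p+pE$. Extend $\sigma$ to an endomorphism $\Phi$ of $\cR$ by
\[
\Phi(x)=x^p,\qquad\Phi(y)=y^p+\frac{pE}{2y^p}.
\]
It lifts the $p$-th power map and commutes with $*$. On expansions it acts by $\sum a_jx^j\mapsto\sum a_j^\sigma x^{pj}$, and it satisfies $(\Phi\xi)'=px^{p-1}\Phi(\xi')$. Define $G,H\in\cR/p\cR$ by
\[
\Phi(\psi)=\psi^p(1+pG),\qquad\Phi(\varphi)=\varphi^p(1+pH),
\]
and put $T=y^pG$.

The formula for $\Phi(y)$ shows that $H\in B^pE/(2y^p\varphi^p)+k[x,y]$. Therefore
\[
G=H-H^*\in\frac{(AB/\kappa)^pE}{y^p}+y\,k[x].
\]
So $T\in k[x]$, and $T\equiv(AB/\kappa)^pE\pmod D$. Since $xD'\equiv-\tau$, we have $AB/\kappa\equiv-xR/\tau\pmod D$. In the free $W$-module $W[x]/(D)$ we have $pE=x^p+\tau^p-(x+\tau)^p$, because $\sigma(\tau)=\tau^p$. Hence $E=\tau^p\cL(-x/\tau)$ in $k[x]/(D)$, and \eqref{Tmod} follows.

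By \eqref{psi}, $G=\gamma^px^p+O(1)$, so $\deg T\le p(n+1)$. Finally, take the logarithmic derivative of $\Phi(\psi)=\psi^p(1+pG)$ and divide by $p$. This gives $G'=x^{p-1}(R/y)^p-R/y$, which is \eqref{Tder}.
\end{proof}

We next eliminate $T$. All computations until the end of the section take place over $k$. Let $U=x^M+1\in k[x^p]$. Then $D=xU+\tau$ and
\[
RD^l=\sum_{j=0}^g\sum_{a=0}^l r_j\binom la\tau^{l-a}U^ax^{j+a}.
\]
A derivative contains no exponent congruent to $-1$ modulo $p$. So \eqref{Tder} gives
\begin{align}
x^pR^p&=\sum_{p\,\mid\,j+a+1}r_j\binom la\tau^{l-a}U^ax^{j+a+1},\label{cartier}\\
T&=V(x^p)-\sum_{p\,\nmid\,j+a+1}r_j\binom la\tau^{l-a}U^a\frac{x^{j+a+1}}{j+a+1}\notag
\end{align}
for some polynomial $V$. The last sum has degree at most $n+lN=pn$, so $\deg V\le n+1$. Substituting $xU\equiv-\tau$ and using \eqref{Tmod}, we get
\begin{equation}\label{V}
V(x^p)\equiv\tau^l\sum_{j=0}^g\beta_jr_jx^{j+1}-x^pR^p\cL(-x/\tau)\pmod D,
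\end{equation}
where
\[
\beta_j=\sum_{\substack{0\le a\le l\\ p\,\nmid\,j+a+1}}\binom la\frac{(-1)^a}{j+a+1}.
\]

\begin{lemma}\label{prime}
We have $M=p$.
\end{lemma}

\begin{proof}
Suppose that $M=p\nu$ with $\nu>1$. Then $\nu\ge3$, and from $g=l\nu+\frac{\nu-1}2=p\frac{\nu-1}2+l$ we get
\[
n+1\le(l+1)\nu,\qquad g+p\le M-l-1 .
\]
We compare the two sides of \eqref{V} in the basis $\{x^j:-l-1\le j\le M-l-1\}$ of $k[x]/(D)$.

Each exponent occurring in $V$ can be written as $q+a\nu$, where either $0\le q<\nu$ and $0\le a\le l$, or $(q,a)=(0,l+1)$. Moreover,
\[
x^{p(q+a\nu)}\equiv x^{pq}(-1-\tau/x)^a\pmod D.
\]
The monomials on the right belong to our basis. Hence the left side of \eqref{V} involves no $x^j$ with $j>0$ and $j\equiv1,\dots,l\pmod p$.

Set $r_j=0$ for $j\notin[0,g]$. By \eqref{cartier},
\[
x^pR^p\equiv\tau^l\sum_{q\ge1}\sum_{a=0}^l(-1)^a\binom la r_{pq-1-a}\,x^{pq-a}\pmod D .
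\]
After this substitution, the right side of \eqref{V} has exponents in $[1,g+p]$, so it too is expressed in our basis. Its coefficient of $x^{pq+i}$ must vanish for $1\le i\le l$, which means that
\begin{equation}\label{cauchy}
\beta_{pq-1+i}\,r_{pq-1+i}=(-\tau)^{-i}\sum_{a=0}^l\frac{1}{i+a}\binom la\tau^{-a}\,r_{pq-1-a}.
\end{equation}

Let $\cQ$ be the set of $q\ge1$ for which the numbers $r_{pq-1-a}$, $0\le a\le l$, are not all zero. Suppose that $q\in\cQ$ and that exactly $\omega$ of these numbers are nonzero. By Cauchy's determinant formula, every square submatrix of $\bigl(1/(i+a)\bigr)_{1\le i\le l,\ 0\le a\le l}$ is invertible over $\bF_p$. So the right side of \eqref{cauchy} vanishes for at most $\omega-1$ values of $i$. Therefore the interval
\[
I_q=[pq-1-l,\ pq-1+l]
\]
contains at least $\omega+l-(\omega-1)=l+1$ indices $j$ with $r_j\ne0$. These intervals are pairwise disjoint.

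On the other hand, \eqref{cartier} reads
\[
\sum_jr_j^px^{p(j+1)}=\sum_{q\in\cQ}\sum_{a=0}^lr_{pq-1-a}\binom la\tau^{l-a}(1+x^{p\nu})^ax^{pq}.
\]
So $\cQ\neq\emptyset$, and every $j$ with $r_j\ne0$ lies in
\[
\Sigma=\{q-1+a\nu:\ q\in\cQ,\ 0\le a\le l\}.
\]
This set has at most $(l+1)\#\cQ$ elements, and we have found that many of them in $\bigcup_{q\in\cQ}I_q$. Hence $\Sigma\subset\bigcup_{q\in\cQ}I_q$. For $q_0=\min\cQ$ this gives $q_0-1\ge pq_0-1-l$. That is $2lq_0\le l$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discs}]
By Lemma \ref{prime}, $M=p\ge5$ and $g=l$. The only term of \eqref{cartier} has $j=a=l$, so $R^p=r_lU^l=2m(x+1)^{pl}$. As $R\ne0$, we get $p\nmid m$ and $R=2m(x+1)^l$.

In $k[x]/(D)$ we have $x=-\tau/U$ and $x^p=U-1$. So $1,U,\dots,U^p$ is a basis, and $U^{p+1}=U^p-\tau^p$. Multiply \eqref{V} by $U^{l+1}/(2m)$. The left side becomes a combination of $U^{l+1},\dots,U^{p+2}$, hence of $1,U,U^{l+1},\dots,U^p$. Since $U^p\cL(1/U)=-\cL(U)$, the right side becomes
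\[
\tau^l\sum_{j=0}^l\beta_j\binom lj(-\tau)^{j+1}U^{l-j}+(U-1)\cL(U).
\]
Its coefficient of $U^i$ must therefore vanish for $2\le i\le l$. For $j=l-i$, the beta integral gives $\beta_j=j!\,l!/(p-i)!$. By Wilson's theorem, $(i-1)!\,(p-i)!=(-1)^i$ and $l!^2=(-1)^{l+1}$. Thus $\beta_j\binom lj=(-1)^{j+1}/i$, and the coefficient in question is $\tau^{p-i}/i+1/(i-1)-1/i$. We conclude that
\[
(i-1)\,\tau^{p-i}=-1\qquad(2\le i\le l).
\]
If $p\ge7$, the cases $i=2,3$ give $\tau=2$ and $2^{p-2}=-1$. Then $1=-2$ in $k$, a contradiction. So $p=5$, $n=3$ and $\tau^3=-1$.
\end{proof}

\section{The sextic family}\label{sextic}

Let $n=3$ and $t\neq0$. Rescaling turns $x^6+x+t$ into
\[
D^{(w)}=x^6+4w(x+1),\qquad w=\frac1{4t^5},
\]
and the equation $16t^{10}-16t^5+1=0$ becomes $w^2-4w+1=0$.

When $D^{(w)}$ is squarefree, we put $y=x^3+2Y$ and work on the genus two curve
\[
Y^2+x^3Y=w(x+1).
\]
The function $Y$ has a double zero at $\infty_+$ and a triple pole at $\infty_-$. The hyperelliptic involution is $Y^*=-x^3-Y$. For a polynomial $h(x)$, put
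\[
\mathcal N(h)=h^2+x^3h-w(x+1).
\]
The finite zeros of $Y-h$ are the points $(\xi,h(\xi))$, where $\xi$ runs over the roots of $\mathcal N(h)$ with multiplicity.

\begin{lemma}\label{thirteen}
If $w\in\bC$ and $w^2-4w+1=0$, then $D^{(w)}$ is Pellian with regulator $13$.
\end{lemma}

\begin{proof}
The polynomial $x^6+x+t$ has a repeated root only if $t^5=5^5/6^6$, so $D^{(w)}$ is squarefree. Put $\rho=w-3$, so that $\rho^2=2-2\rho$, and let
\[
q=x^2+\frac\rho2x-1,\qquad h_1=\rho x+\rho+1,\qquad h_2=-\frac w2(x+\rho).
\]
Expanding, we find
\[
\mathcal N(h_1)=\rho(x+1)^2q,\qquad\mathcal N(h_2)=-\frac w2q^2,\qquad x^3+h_1+h_2=\Bigl(x-\frac\rho2\Bigr)q .
\]
Let $P=(-1,0)$, so $P^*=(-1,1)$, and let $\Delta$ be the divisor defined by $q=0$, $Y=h_1$. The finite parts of the divisors of $Y$, $Y-h_1$ and $Y-h_2$ are $P$, $2P^*+\Delta$ and $2\Delta^*$. Hence
\[
\frac{(x+1)^4q^2}{Y^4(Y-h_1)^2(Y-h_2)}
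\]
has no finite zeros or poles. Its pole at $\infty_+$ has order $8+8-2-1=13$. The regulator divides $13$ and is at least $3$.
\end{proof}

\begin{lemma}\label{seventyone}
The polynomial $x^6+4x+4\in\bF_5[x]$ has regulator $71$.
\end{lemma}

\begin{proof}
Here $w=1$, the curve is smooth, and $(3,-1)$ is a Weierstrass point. Use it as base point to embed the curve in its Jacobian, so that $*$ becomes negation. Let $o,P_1,P_2,P_3,P_4$ be the images of $\infty_+$, $(-1,0)$, $(0,1)$, $(1,1)$, $(2,-1)$. The divisors of five functions $Y-h$ give the following relations.
\[
\begin{array}{c|c|l}
h&\mathcal N(h)&\text{relation}\\ \hline
0&-(x+1)&P_1+5o=0\\
1&(x+1)x(x-1)&-P_1+P_2+P_3+3o=0\\
-1&-x(x-2)(x-3)&-P_2+P_4+3o=0\\
-2&-2(x-1)(x-2)^2&-P_3-2P_4+3o=0\\
x+2&(x+1)(x-1)^2(x-2)&-P_1-2P_3+P_4+2o=0
\end{array}
\]
Adding the first four gives $P_4=14o$, and then $P_3=-25o$. The fifth becomes $71o=0$. So the nonzero class $\infty_+-\infty_-=2o$ has order $71$.
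\end{proof}

\begin{lemma}\label{notrational}
There is no nonzero rational $w$ for which $D^{(w)}$ has regulator $71$.
\end{lemma}

\begin{proof}
Suppose there is one, and apply Lemma \ref{divides} with $\ell=3$. If $|w|_3\ne1$, then a rescaling of $D^{(w)}$ reduces to $x^6+1$ or $x^6+x$. Their regulators are $3$ and $5$, and neither divides $71$. If $|w|_3=1$, then the reduction of $D^{(w)}$ has nonzero constant derivative. It defines a genus two curve over $\bF_3$ whose Jacobian has a rational point of order $71$. But by Weil's bound this Jacobian has at most $(1+\sqrt3)^4<56$ rational points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Example \ref{binomials} and Lemma \ref{thirteen} show that the listed polynomials are Pellian, with the stated regulators.

Conversely, let $x^N+x+t$ be Pellian with $t\ne0$. Choose a prime $p\mid M$ and a field isomorphism $\bC\simeq\bC_p$. By Theorems \ref{unit} and \ref{discs}, $n=3$, $p=5$, $|t|=1$ and $\overline t^{\,3}=-1$. Thus $\overline w=-\overline t^{\,-5}$ is a cube root of unity.

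We claim that $\overline w$ determines $w$. It determines $\overline t$, hence also $\tau$, $m=\reg(\overline D)$ and the series $z_1=z_{m,1}\in W[[s]]$. By Proposition \ref{preserved}, $z_1(s_1)=0$. By \eqref{first}, $\tau\,dz_1/ds\equiv-2m\pmod\fm$, and $5\nmid m$ by Theorem \ref{discs}. So $z_1$ has only one zero in the open unit disc. As $4w=(1+s_1)^6/\tau^5$, the claim follows.

The values $w=2\pm\sqrt3$ reduce to the two primitive cube roots of unity. So there is at most one further value of $w$, and it reduces to $1$. The set of $w\neq0$ for which $D^{(w)}$ is Pellian is stable under all automorphisms of $\bC$, so this further value would be rational. Its regulator would be $71$, by Proposition \ref{preserved} and Lemma \ref{seventyone}. Lemma \ref{notrational} shows that it does not exist.
\end{proof}

By rescaling, we obtain the following statement about Jacobians.

\begin{corollary}
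Let $g\ge2$, and let $b,c\in\bC^\times$ be such that $x^{2g+2}+bx+c$ is squarefree. The class $\infty_+-\infty_-$ is torsion on the Jacobian of $y^2=x^{2g+2}+bx+c$ if and only if $g=2$ and $b^{12}-16b^6c^5+16c^{10}=0$. In that case its order is $13$. In particular, it is never torsion for rational $b$ and $c$.
\end{corollary}

\begin{remark}
Lemma \ref{identity} depends on $ND-xD'$ being linear. For $x^{2n}+bx^j+c$ this polynomial has degree $j$, and our argument does not apply as it stands. We leave open the classification of the Pellian trinomials with $j>1$.
\end{remark}

\end{document}
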